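\documentclass[a4paper,12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ass}{Assumption}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathop{{}\mathbb E}}
\newcommand{\Lip}{\operatorname{Lip}}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\ee}{\mathrm e}
\newcommand{\CV}{\mathsf C_V}
\newcommand{\cL}{\mathcal L}
\newcommand{\brho}{\boldsymbol\rho}
\newcommand{\RW}{(RW_n^\e)}
\newcommand{\SDE}{(SDE_n)}
\newcommand{\MFe}{(MF^\e)}
\newcommand{\MF}{(MF)}

\begin{document}

\title{A short route from atomistic to continuum\\ dislocation dynamics}
\author{Claude}
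\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Hudson, van Meurs and Peletier proved four quantitative estimates which link a lattice random walk for screw dislocations, a system of SDEs, and the mean-field versions of both. We derive all four, under the same assumptions, from two short comparison lemmas for linear equations. The first lemma rests on the maximum principle and gives propagation of chaos for the random walk and for the diffusion at once, without any coupling of processes. The second compares a lattice equation with a continuum equation in $L^2$. Used together, the lemmas also replace the double exponential in the estimate between the mean-field models by a single one.
\end{abstract}

\section{Introduction}

Metals deform plastically through the motion of line defects called dislocations. Depending on the scale of observation, one describes these defects as hopping between lattice sites, as diffusing in an elastic medium, or by densities that solve transport equations of Groma--Balogh type~\cite{GB99}. To choose between such descriptions one needs to know how far apart their predictions are at given values of the parameters.

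For straight, parallel screw dislocations, Hudson, van Meurs and Peletier~\cite{HMP20} answered this question with explicit estimates along the four sides of Figure~\ref{fig}. The parameters are the lattice spacing $\e$, the number $n$ of dislocations, the inverse temperature $\beta$ and the core size $\delta$.

\begin{figure}[h]
\[
\begin{array}{ccc}
\RW & \xleftrightarrow{\quad\text{Theorem \ref{t:RW-MFe}}\quad} & \MFe\\[2mm]
\text{\scriptsize Theorem \ref{t:RW-SDE}}\ \Big\updownarrow\ \phantom{\text{\scriptsize Theorem 1.3}} & &
\phantom{\text{\scriptsize Theorem 1.4}}\ \Big\updownarrow\ \text{\scriptsize Theorem \ref{t:MFe-MF}}\\[2mm]
\SDE & \xleftrightarrow{\quad\text{Theorem \ref{t:SDE-MF}}\quad} & \MF
\end{array}
\]
\caption{Particle models (left) and mean-field models (right), on the lattice (top) and in the continuum (bottom).}
\label{fig}
\end{figure}

Our aim is a simpler proof of these estimates. Each model moves probability by a Markov generator that depends on a force field. A horizontal arrow changes the force and keeps the space, while a vertical arrow changes the space. We prove one lemma for each kind of change.

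\subsection{Setting}

Let $\T^2=\R^2/\Z^2$ and $\Lambda_\e=\e\Z^2/\Z^2$, with $1/\e\in\mathbb N$. Configurations are points $x=(x_1,\dots,x_n)$ of $\T^{2n}$ or $\Lambda_\e^n$. The indices $i,j$ label particles, and $a=1,\dots,2n$ labels scalar coordinates. For every $n$, the uniform probability measures on these two spaces are denoted by $\nu$ and $\nu_\e$, and $\|\cdot\|_\e$ is the norm of $L^2(\nu_\e)$.

We set $|x-y|_1=\sum_i d_{\T^2}(x_i,y_i)$ for configurations and $|p|_1=\sum_i|p_i|$ for $p\in(\R^2)^n$. Lipschitz constants and the norms of the multilinear forms $d^ku$ refer to $|\cdot|_1$. As in~\cite{HMP20}, $\|u\|_{k,\infty}=\sum_{l\le k}\|d^lu\|_\infty$ is the norm of $W^{k,\infty}$, and
\[
\|\sigma\|_{1,\infty}^*=\sup_{\|\varphi\|_{1,\infty}\le1}\int\varphi\,d\sigma,
\qquad
W_1(\mu,\mu')=\sup_{\Lip\varphi\le1}\int\varphi\,d(\mu-\mu').
\]
We also use a norm adapted to the core size $\delta\le1$,
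\[
\|u\|_\delta:=\max_{|\alpha|\le4}\delta^{|\alpha|}\|\partial^\alpha u\|_\infty .
\]
It satisfies $\|u\|_\delta\le\|u\|_{4,\infty}$ and, by Leibniz' rule, $\|uw\|_\delta\le16\|u\|_\delta\|w\|_\delta$.

\subsection{Models of dislocation motion}

The following assumptions, taken from~\cite{HMP20}, are in force throughout.

\begin{ass}
The potential $V_\delta\in C^5(\T^2)$ satisfies $\|d^kV_\delta\|_\infty\le\CV\delta^{-k}$ for $1\le k\le5$.
\end{ass}

\begin{ass}
We have $\e\le\delta\le1$ and $0<c_0\le\beta\le c_1\delta/\e$. The final time is $T\ge1$.
\end{ass}

Unless we say otherwise, $C$ denotes constants that depend only on $\CV$, $c_0$ and $c_1$.

A force field $G$ on $\T^{2n}$, possibly depending on time, defines two generators:
\[
L_Gu=\beta^{-1}\Delta u+G\cdot\nabla u,\qquad
L_G^\e u=\sum_h r_h(G)\big(u(\cdot+h)-u\big),\qquad
r_h(p)=\frac{\ee^{\beta h\cdot p/2}}{\beta\e^2},
\]
where $h$ runs over the $4n$ steps $\pm\e e_a$. A narrowly continuous curve of finite measures $\mu(t)$ is \emph{driven by $G$} on the torus if $\frac d{dt}\int u\,d\mu=\int L_Gu\,d\mu$ for all $u\in C^2$. As usual, this identity extends to test functions $u\in C^{1,2}$ that depend on time. On the lattice we use the same term with $L_G^\e$ in place of $L_G$.

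Fix $n\ge2$ and signs $b_1,\dots,b_n\in\{\pm1\}$, of which $n^\pm$ equal $\pm1$. For a pair $\rho=(\rho^+,\rho^-)$ of non-negative measures on $\T^2$ of total mass one, the particle force and the mean-field force are
\[
F_i(x)=-\frac{b_i}n\sum_{j\ne i}b_j\nabla V_\delta(x_i-x_j),\qquad
F^\pm[\rho]=\mp\nabla V_\delta*(\rho^+-\rho^-).
\]
The four models are as follows.
\begin{itemize}\itemsep0pt
\item $\RW$ is the Markov chain $X_\e$ on $\Lambda_\e^n$ with generator $L_F^\e$. Its law $\mu_\e$ is driven by $F$.
\item $\SDE$ is the diffusion $dX=F(X)\,dt+\sqrt{2/\beta}\,dB$ on $\T^{2n}$. Its law $\mu$ is driven by $F$.
\item $\MFe$ asks for a pair $\rho_\e$ such that $\rho_\e^\pm$ is driven by $F^\pm[\rho_\e(t)]$ on $\Lambda_\e$.
\item $\MF$ asks for a pair $\rho$ such that $\rho^\pm$ is driven by $F^\pm[\rho(t)]$ on $\T^2$.
\end{itemize}

\subsection{Main results}

All estimates below hold for every $t\in[0,T]$.

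\subsubsection{Mean-field estimates}

Given a solution $\rho$ of $\MF$, let $m^\pm$ be the conserved mass of $\rho^\pm$. We assume that $m^{b_i}>0$ for all $i$, and set
\[
\kappa=\Big|m^\pm-\frac{n^\pm}n\Big|,\qquad
\brho=\bigotimes_{i=1}^n\frac{\rho^{b_i}}{m^{b_i}},\qquad
\rho_n^\pm=\frac1n\sum_{i:\,b_i=\pm1}\delta_{X_i}.
\]
The value of $\kappa$ is the same for both signs. On the lattice, $\kappa$, $\brho_\e$ and $\rho_{\e,n}^\pm$ are built from $\rho_\e$ and $X_\e$ in the same way. Finally, let
\[
P_\theta(t)=\theta\CV\Big(\frac1{\sqrt n}+2\kappa\Big)\frac t\delta\,\ee^{2\theta\CV\delta^{-2}t}.
\]

\begin{thm}[$\SDE\leftrightarrow\MF$]\label{t:SDE-MF}
If $\mu(0)=\brho(0)$, then $\frac1nW_1(\mu(t),\brho(t))\le P_1(t)$ and
\[
\E\|\rho_n^\pm(t)-\rho^\pm(t)\|_{1,\infty}^*\le\kappa+C\frac{\log n}{\sqrt n}+P_1(t).
\]
\end{thm}

\begin{thm}[$\RW\leftrightarrow\MFe$]\label{t:RW-MFe}
Let $\theta=\sqrt2\,\ee^{c_1\CV/2}$. If $\mu_\e(0)=\brho_\e(0)$, then $\frac1nW_1(\mu_\e(t),\brho_\e(t))\le P_\theta(t)$ and
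\begin{equation}\label{e:R2}
\E\|\rho_{\e,n}^\pm(t)-\rho_\e^\pm(t)\|_{1,\infty}^*\le\kappa+C\frac{\log n}{\sqrt n}+P_\theta(t).
\end{equation}
\end{thm}

\subsubsection{Discrete-to-continuum estimates}

\begin{thm}[$\RW\leftrightarrow\SDE$]\label{t:RW-SDE}
Write $\mu_\e=f_\e\nu_\e$ and $\mu=f\nu$, and suppose that $N:=\|f(0)\|_{4,\infty}$ is finite. Then
\begin{equation}\label{e:R3}
\|f_\e(t)-f(t)\|_\e\le\|f_\e(0)-f(0)\|_\e\,\ee^{Cn\delta^{-2}t}+Cn\e^2\beta^2\delta^{-2}N\,\ee^{Cn^2\beta\delta^{-2}t}.
\end{equation}
\end{thm}

\begin{thm}[$\MFe\leftrightarrow\MF$]\label{t:MFe-MF}
Write $\rho_\e^\pm=f_\e^\pm\nu_\e$ and $\rho^\pm=f^\pm\nu$, and suppose that $N:=\sum_\pm\|f^\pm(0)\|_{4,\infty}$ is finite. Then $v:=\sum_\pm\|f_\e^\pm-f^\pm\|_\e$ satisfies
\begin{equation}\label{e:R4}
v(t)\le CN\big(v(0)+\e^2\beta^2\delta^{-2}N\big)\,\ee^{C\beta\delta^{-2}t}.
\end{equation}
\end{thm}

\begin{rem}[The statements of \cite{HMP20}]
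Theorems~\ref{t:SDE-MF} and~\ref{t:RW-MFe} contain Theorems~1.5 and~1.6 of~\cite{HMP20}. This includes the explicit constants of the former, since $n^{-1/2}+2\kappa\le2(n^{-1/2}+\kappa)$.

Theorems~1.2 and~1.3 of~\cite{HMP20} assume that $N$ is bounded by a polynomial in $n,\beta,\delta^{-1}$ and in $\beta,\delta^{-1}$ respectively. In this remark the constants may depend on that polynomial. Any polynomial in $n,\beta,\delta^{-1}$ is at most $C\ee^{n^2\beta\delta^{-2}T}$, so \eqref{e:R3} yields the bound of \cite[Thm.~1.2]{HMP20},
\[
\|f_\e(0)-f(0)\|_\e\,\ee^{Cn\beta\delta^{-2}t}+C''\e^2\ee^{C'n^2\beta\delta^{-2}T}.
\]
The bound of \cite[Thm.~1.3]{HMP20} is
\[
\big(v(0)+C''\e^2\ee^{C'\beta\delta^{-2}T}\big)\exp\big(CK\exp(2^5\CV^2\beta\delta^{-2}t)\big),
\]
with an explicit $K\ge\beta^2\delta^{-4}$, and with a Euclidean sum over the signs, which changes $v$ by a factor of at most $\sqrt2$. It follows from \eqref{e:R4}: any polynomial in $\beta,\delta^{-1}$ is at most $C\ee^{\beta\delta^{-2}T}$ and at most $\ee^{CK}$, while $\beta\delta^{-2}t\le CK\exp(2^5\CV^2\beta\delta^{-2}t)$. The condition $\log\log\frac1\e\gg\beta\delta^{-2}T$, under which \cite{HMP20} obtains convergence of $\MFe$ to $\MF$, can now be relaxed to $\log\frac1\e\gg\beta\delta^{-2}T$.
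\end{rem}

\subsubsection{Estimates connecting \texorpdfstring{$\RW$ and $\MF$}{RW and MF}}

We also recover Corollaries~1.8 and~1.9 of~\cite{HMP20}. Let $R_2$, $R_3$, $R_4$ be the right-hand sides of \eqref{e:R2}, \eqref{e:R3}, \eqref{e:R4}, with $C$ enlarged if necessary.

\begin{cor}\label{c:1}
Under the hypotheses of Theorems~\ref{t:RW-MFe} and~\ref{t:MFe-MF},
\[
\E\sum_\pm\|\rho_{\e,n}^\pm(t)-\rho^\pm(t)\|_{1,\infty}^*\le2R_2+R_4+\e.
\]
\end{cor}

\begin{cor}\label{c:2}
Under the hypotheses of Theorems~\ref{t:SDE-MF} and~\ref{t:RW-SDE},
\[
\frac1nW_1(\mu_\e(t),\brho(t))\le\frac{R_3}{\sqrt n}+P_1(t)+\e.
\]
\end{cor}

\subsection{Discussion of results}

\subsubsection{Proof techniques}

In~\cite{HMP20} the two horizontal estimates require two different couplings. The one for the random walk is built from time-changed Poisson processes, and involves multiparameter filtrations and optional stopping. Both estimates also quote a quantitative Glivenko--Cantelli theorem. We use none of these tools. Our observation is that a translate of a solution of the backward equation solves the same equation with a translated force. One inequality for the dependence of the generator on the force therefore controls both the Lipschitz constant of that solution and the mean-field error, on the lattice and in the continuum alike.

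For the vertical estimates we keep the stability--consistency scheme of~\cite{HMP20}, together with its use of the heat kernel and the midpoint rule, but no longer expand the generator term by term. Stability holds because the generator is Markovian, and consistency is a single symmetric second difference. One contraction estimate in $\|\cdot\|_\delta$ replaces the induction over derivatives and the fractional Gronwall lemma.

\subsubsection{Mathematical context}

We know of no proof of the four estimates other than that of~\cite{HMP20}; the later work~\cite{HJM26} is a numerical study of collisions. Our individual tools have a long history. Comparing two Markov evolutions through a backward equation is a classical device. See \cite{MMW15} for its use in propagation of chaos, \cite{RS18,ACJ18} for Wasserstein perturbation bounds, and \cite{LT25} for an abstract treatment of mean-field generators. The closest argument that we know is due to Huang~\cite{Hua24}, for diffusions. It uses the backward equation of the decoupled system and controls the force error by a synchronous coupling. We use the backward equation of the interacting system, so that the force error is evaluated on independent particles.

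Our Lipschitz bound is in the spirit of \cite[Ch.~I, \S3]{Lig85}. The variance computation in Lemma~\ref{l:indep} is that of Sznitman~\cite{Szn91}, adapted to two signs as in~\cite{HMP20}, and the dyadic argument there is due to Dudley~\cite{Dud69}. The exponentially weighted norm in Lemma~\ref{l:L2} is Bielecki's~\cite{Bie56}. Closing a nonlinear estimate in a weak metric, as we do for Theorem~\ref{t:MFe-MF}, goes back to Dobrushin~\cite{Dob79}.

\subsection{Outline}

Section~\ref{s:mf} treats the horizontal arrows of Figure~\ref{fig}, and Section~\ref{s:dc} the vertical ones. In each we give the main argument first and prove the lemmas afterwards. Section~\ref{s:cor} contains the proofs of the corollaries.

\section{Proof of Theorems~\ref{t:SDE-MF} and~\ref{t:RW-MFe}}\label{s:mf}

We prove the two theorems together. The symbol $\cL_G$ stands either for $L_G$, in which case $\theta=1$, or for $L_G^\e$, in which case $\theta=\sqrt2\,\ee^{c_1\CV/2}$. We drop the index $\e$ from the measures.

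\subsection{Main argument}

For any $n\ge1$, call a continuous field $G:[0,T]\times\T^{2n}\to\R^{2n}$ \emph{admissible} if
\[
\max_a\|G_a(t)\|_\delta\le\CV\delta^{-1},\qquad
|G(t,x)-G(t,y)|_1\le M|x-y|_1,\qquad M:=2\CV\delta^{-2}.
\]
By Assumption~1 the fields $F$, $F^\pm[\rho(t)]$ and $\bar F(t,x):=\big(F^{b_i}[\rho(t)](x_i)\big)_{i=1}^n$ are admissible. For the Lipschitz bound on $F$, sum over $i$ the inequality
\[
|F_i(x)-F_i(y)|\le\CV\delta^{-2}\big(d_{\T^2}(x_i,y_i)+\tfrac1n|x-y|_1\big).
\]

\begin{lem}[Change of force]\label{l:W1}
Let $G,H$ be admissible. Let the non-negative measures $\mu$ and $\bar\mu$ be driven by $G$ and $H$ on the same space, with $\mu(0)=\bar\mu(0)$. Then
\[
W_1(\mu(t),\bar\mu(t))\le\theta\int_0^t\ee^{\theta M(t-s)}\int|G(s)-H(s)|_1\,d\bar\mu(s)\,ds.
\]
Moreover, a curve of signed measures driven by $G$ is determined by its initial value.
\end{lem}

\begin{lem}[Independent particles]\label{l:indep}
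Fix $t$ and a sign, let $Y$ have law $\brho(t)$, and set $\Psi(x)=\big\|\frac1n\sum_{i:\,b_i=\pm1}\delta_{x_i}-\rho^\pm(t)\big\|_{1,\infty}^*$. Then
\[
\frac1n\E|F(Y)-\bar F(t,Y)|_1\le\frac\CV\delta\Big(\frac1{\sqrt n}+2\kappa\Big)
\qquad\text{and}\qquad
\E\Psi(Y)\le\kappa+C\frac{\log n}{\sqrt n}.
\]
\end{lem}

The law $\mu$ of the particles is driven by $F$. The product $\brho$ is driven by $\bar F$, as one sees by testing with products $u_1(x_1)\cdots u_n(x_n)$, whose span is dense in $C^2$. Lemma~\ref{l:W1} and the first bound of Lemma~\ref{l:indep} thus give $\frac1nW_1(\mu(t),\brho(t))\le P_\theta(t)$. Since $\Lip\Psi\le1/n$, the second bound gives
\[
\E\|\rho_n^\pm(t)-\rho^\pm(t)\|_{1,\infty}^*=\int\Psi\,d\mu(t)
\le\int\Psi\,d\brho(t)+P_\theta(t)\le\kappa+C\frac{\log n}{\sqrt n}+P_\theta(t).
\]
This proves both theorems.

\subsection{Proofs of auxiliary results}

\subsubsection{Proof of Lemma~\ref{l:W1}}

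Let $p,q\in\R^{2n}$ have all coordinates bounded by $\CV/\delta$. Since $\beta\e\le c_1\delta$, the mean value theorem gives, for $h=\pm\e e_a$,
\begin{equation}\label{e:rate}
|r_h(p)-r_h(q)|\le\frac1{2\e}\,\ee^{c_1\CV/2}\,|p_a-q_a|.
\end{equation}
Summing over $h$ and using $|u(\cdot+h)-u|\le\e\Lip u$, we find that admissible fields satisfy
\begin{equation}\label{e:key}
|(\cL_G-\cL_H)u|\le\theta\,\Lip(u)\,|G-H|_1\qquad\text{pointwise}
\end{equation}
on the lattice. On the torus, \eqref{e:key} is immediate from $(L_G-L_H)u=(G-H)\cdot\nabla u$.

Fix $t$ and a smooth $\varphi$ with $\Lip\varphi\le1$; by mollification such functions suffice to compute $W_1$. Let $u$ solve
\[
\partial_su+\cL_Gu=0\quad\text{on }[0,t],\qquad u(t)=\varphi.
\]
On the lattice this is a linear ODE. On the torus it is Kolmogorov's backward equation, which has a $C^{1,2}$ solution because $G$ and its first two spatial derivatives are bounded and continuous \cite[Ch.~5]{Fri75}.

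For $z\ne0$ in the state space, $u^z:=u(\cdot+z)$ solves the backward equation with the admissible force $G^z:=G(\cdot+z)$. Hence
\[
(\partial_s+\cL_G)(u^z-u)=(\cL_G-\cL_{G^z})u^z .
\]
By \eqref{e:key} the right-hand side is at most $\theta M|z|_1\Lip u(s)$ in absolute value. The maximum principle gives
\[
\|u^z(s)-u(s)\|_\infty\le|z|_1\Big(1+\theta M\int_s^t\Lip u(\tau)\,d\tau\Big).
\]
We divide by $|z|_1$, take the supremum over $z$, and obtain $\Lip u(s)\le\ee^{\theta M(t-s)}$ from Gronwall's lemma.

Now $\int u(s)\,d\mu(s)$ is constant in $s$. This holds for signed measures too, and proves the uniqueness statement. Differentiating $\int u(s)\,d\bar\mu(s)$ as well, we get
\[
\int\varphi\,d\big(\mu(t)-\bar\mu(t)\big)=\int_0^t\!\!\int(\cL_G-\cL_H)u(s)\,d\bar\mu(s)\,ds,
\]
and a second use of \eqref{e:key} completes the proof.\qed

\subsubsection{Proof of Lemma~\ref{l:indep}}

Let $k^\pm=\nabla V_\delta*\rho^\pm/m^\pm$, with $k^\pm=0$ if $m^\pm=0$. Then $|k^\pm|\le\CV/\delta$ and $\bar F_i(Y)=-b_i(m^+k^+-m^-k^-)(Y_i)$. Replacing $m^\pm$ by $n^\pm/n$ changes this expression by at most $2\kappa\CV/\delta$. After the replacement, its difference from $F_i(Y)$ is $\frac{b_i}n\sum_jb_j\xi_j$, where
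\[
\xi_j=\nabla V_\delta(Y_i-Y_j)-k^{b_j}(Y_i)\quad(j\ne i),\qquad\xi_i=-k^{b_i}(Y_i).
\]
Given $Y_i$, the $\xi_j$ with $j\ne i$ are independent and centred, and $\xi_i$ is constant. So the $\xi_j$ are orthogonal, with $\E|\xi_j|^2\le\CV^2/\delta^2$. Therefore $\E|\frac1n\sum_jb_j\xi_j|\le\CV/(\delta\sqrt n)$, which proves the first bound.

For the second bound we may assume $m^\pm>0$, since otherwise $\Psi=0$. Let $\pi=\rho^\pm/m^\pm$ and $\sigma=\frac1n\sum_{i:\,b_i=\pm1}(\delta_{Y_i}-\pi)$, so that $\Psi(Y)\le\kappa+\|\sigma\|_{1,\infty}^*$. Partition $\T^2$ into the $4^l$ dyadic squares $S\in\mathcal D_l$ of side $2^{-l}$. By independence $\E\sigma(S)^2\le\pi(S)/n$, and so Cauchy--Schwarz gives $\E\sum_{S\in\mathcal D_l}|\sigma(S)|\le2^l/\sqrt n$.

Given $\varphi$ with $\Lip\varphi\le1$, let $\varphi_l$ be equal on each $S\in\mathcal D_l$ to the value of $\varphi$ at the centre of $S$. Both $|\varphi-\varphi_l|$ and $|\varphi_l-\varphi_{l-1}|$ are at most $2^{-l}$, and $\int\varphi_0\,d\sigma=0$. Telescoping up to level $J$ yields
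\[
\|\sigma\|_{1,\infty}^*\le2^{1-J}+\sum_{l=1}^J2^{-l}\sum_{S\in\mathcal D_l}|\sigma(S)|.
\]
The expectation is at most $2^{1-J}+J/\sqrt n$, and we choose $J=\lceil\log_2n\rceil$.\qed

\section{Proof of Theorems~\ref{t:RW-SDE} and~\ref{t:MFe-MF}}\label{s:dc}

\subsection{Main argument}

\begin{lem}[Change of space]\label{l:L2}
Let $n\ge1$, let $G,H$ be admissible, and set $\lambda=(64\CV n)^2\beta\delta^{-2}$. Let $f_\e\nu_\e$ be driven by $H$ on the lattice. Let $\mu$ be driven by $G$ on the torus, with an initial density $f(0)\in W^{4,\infty}$. Then $\mu(t)$ has a density $f(t)$, and
\begin{align}
\|f(t)\|_\delta&\le2\ee^{\lambda t}\|f(0)\|_\delta,\label{e:reg}\\
\|f_\e(t)-f(t)\|_\e&\le\ee^{Cn\delta^{-2}t}\Big(\|f_\e(0)-f(0)\|_\e+C\e^2\beta^2\delta^{-2}\ee^{\lambda t}\|f(0)\|_\delta\notag\\
&\hspace{45mm}+\int_0^t\big\|\div\big((H-G)f\big)\big\|_\infty\,ds\Big).\label{e:L2}
\end{align}
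\end{lem}

Theorem~\ref{t:RW-SDE} follows on taking $G=H=F$.

For Theorem~\ref{t:MFe-MF} we need the midpoint rule. Let $\hat u(x)$ be the mean of $u$ over the cube of side $\e$ centred at $x$. Averaging in one coordinate at a time and using Taylor's formula, we have
\begin{equation}\label{e:mid}
\int\hat u\,d\nu_\e=\int u\,d\nu,\qquad\|\hat u-u\|_\infty\le\frac{\e^2}{24}\sum_a\|\partial_a^2u\|_\infty .
\end{equation}

We now work with $n=1$, $G^\pm=F^\pm[\rho]$ and $H^\pm=F^\pm[\rho_\e]$. We abbreviate $\eta=v(0)+\e^2\beta^2\delta^{-2}N$, and write $A\lesssim B$ for $A\le C\ee^{C\beta\delta^{-2}t}B$. The plan is to estimate the error first in the weak norm
\[
\omega(t)=\sup_{\varphi\in\mathcal B}\sum_\pm\Big|\int\varphi\,d(\rho_\e^\pm-\rho^\pm)(t)\Big|,\qquad
\mathcal B=\big\{\varphi:\delta^{|\alpha|}\|\partial^\alpha\varphi\|_\infty\le1\text{ for }|\alpha|\le2\big\}.
\]
This norm controls the forces. Indeed, $\CV^{-1}\delta^{|\alpha|}\partial^\alpha V_\delta(x-\cdot)\in\mathcal B$ for $|\alpha|=1,2$, whence
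\begin{equation}\label{e:force}
\|H^\pm-G^\pm\|_\infty\le C\delta^{-1}\omega,\qquad\|\div(H^\pm-G^\pm)\|_\infty\le C\delta^{-2}\omega.
\end{equation}

Let $\tilde\rho^\pm=\tilde f^\pm\nu_\e$ start from $\rho_\e^\pm(0)$ and be driven on the lattice by the continuum force $G^\pm$. For $\varphi\in\mathcal B$ we split
\[
\int\varphi\,d(\rho_\e^\pm-\rho^\pm)=\int\varphi\,d(\rho_\e^\pm-\tilde\rho^\pm)+\int\varphi\,(\tilde f^\pm-f^\pm)\,d\nu_\e+\int\varphi f^\pm\,d(\nu_\e-\nu).
\]
The first term is a change of force, which we bound by Lemma~\ref{l:W1}, \eqref{e:force} and $\Lip\varphi\le\sqrt2/\delta$. The second is $\lesssim\eta$ in absolute value, by \eqref{e:L2} with equal forces. So is the third, by \eqref{e:mid} and \eqref{e:reg}. Altogether, with the lattice value of $\theta$,
\[
\omega(t)\le C\ee^{C\beta\delta^{-2}t}\eta+C\delta^{-2}\int_0^t\ee^{\theta M(t-s)}\omega(s)\,ds .
\]
Gronwall's lemma, applied to $\ee^{-\theta Mt}\omega(t)$, gives $\omega(t)\lesssim\eta$. Then \eqref{e:force} and \eqref{e:reg} show that
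\[
\big\|\div\big((H^\pm-G^\pm)f^\pm\big)\big\|_\infty\le C\delta^{-2}\omega\,\|f^\pm\|_\delta\lesssim\delta^{-2}N\eta .
\]
The time integral of the left-hand side is therefore $\lesssim N\eta$, and \eqref{e:L2} yields $v(t)\lesssim\eta+N\eta$. As $\rho$ has mass one, $N\ge1$, and Theorem~\ref{t:MFe-MF} is proved.

\subsection{Proof of Lemma~\ref{l:L2}}

The adjoint generators are
\[
L_G^*f=\beta^{-1}\Delta f-\div(Gf),\qquad
(L_H^\e)^*f=\sum_h\big[(r_h(H)f)(\cdot-h)-r_h(H)f\big].
\]

\noindent\emph{Regularity.}
Let $\Phi_t$ be the heat kernel of $\beta^{-1}\Delta$ on $\T^{2n}$. It is a periodised product of one-dimensional Gaussians, each of which has total variation twice its maximum. Hence $\|\partial_a\Phi_t\|_{L^1}\le\sqrt{\beta/(\pi t)}$. Consider the affine map
\[
w\longmapsto\Phi_t*f(0)-\sum_a\int_0^t\partial_a\Phi_{t-s}*(G_aw)(s)\,ds
\]
on the Banach space of continuous functions on $[0,T]\times\T^{2n}$ for which the norm $\sup_t\ee^{-\lambda t}\|w(t)\|_\delta$ is finite. Its constant part has norm at most $\|f(0)\|_\delta$. Its linear part has norm at most
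\[
2n\cdot\frac{16\CV}\delta\int_0^\infty\sqrt{\frac\beta{\pi s}}\,\ee^{-\lambda s}\,ds=\frac{32n\CV}\delta\sqrt{\frac\beta\lambda}=\frac12 .
\]
So the map has a fixed point $f$, and $f$ satisfies \eqref{e:reg}. By interpolation its spatial derivatives up to order three are jointly continuous, so $\partial_tf=L_G^*f$ holds classically. The uniqueness statement of Lemma~\ref{l:W1} gives $\mu=f\nu$.

\medskip\noindent\emph{Stability.}
For a lattice function $g$, the inequality $2g(x)(g(y)-g(x))\le g(y)^2-g(x)^2$ implies $2gL_H^\e g\le L_H^\e(g^2)$. By \eqref{e:rate}, each of the $4n$ terms $r_h(H(\cdot-h))-r_h(H)$ of $(L_H^\e)^*1$ is at most $C\delta^{-2}$. Thus
\begin{equation}\label{e:stab}
\int g\,(L_H^\e)^*g\,d\nu_\e\le\frac12\int g^2\,(L_H^\e)^*1\,d\nu_\e\le Cn\delta^{-2}\|g\|_\e^2 .
\end{equation}

\noindent\emph{Consistency.}
Fix $t$ and a lattice point $x$, and define
\[
\psi_a(s)=\big(f\ee^{\beta sH_a/2}\big)(x-se_a)-\big(f\ee^{\beta sH_a/2}\big)(x),\qquad|s|\le\e .
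\]
Then $\psi_a(0)=0$ and $\psi_a''(0)=\partial_a^2f(x)-\beta\,\partial_a(H_af)(x)$, so that
\[
\big((L_H^\e)^*-L_H^*\big)f(x)=\frac1{\beta\e^2}\sum_a\big[\psi_a(\e)-2\psi_a(0)+\psi_a(-\e)-\e^2\psi_a''(0)\big].
\]
The two exponents in $\psi_a$ are bounded by $c_1\CV/2$. Since $\e\le\delta$ and $\beta\ge c_0$, their $k$-th derivatives in $s$ are bounded by $C\beta\delta^{-k}\le C(\beta/\delta)^k$ for $1\le k\le4$. The chain and product rules give $\|\psi_a^{(4)}\|_\infty\le C(\beta/\delta)^4\|f\|_\delta$. By Taylor's formula each bracket above is at most $\frac1{12}\e^4\|\psi_a^{(4)}\|_\infty$ in absolute value, and hence
\begin{equation}\label{e:cons}
\big|\big((L_H^\e)^*-L_H^*\big)f(x)\big|\le Cn\e^2\beta^3\delta^{-4}\|f\|_\delta .
\end{equation}

\noindent\emph{Conclusion.}
On the lattice, $g=f_\e-f$ satisfies
\[
\partial_tg=(L_H^\e)^*g+\big((L_H^\e)^*-L_H^*\big)f-\div\big((H-G)f\big).
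\]
Testing with $g$ and using \eqref{e:stab}, \eqref{e:cons} and \eqref{e:reg}, we obtain for almost every $t$
\[
\frac d{dt}\|g\|_\e\le Cn\delta^{-2}\|g\|_\e+Cn\e^2\beta^3\delta^{-4}\ee^{\lambda t}\|f(0)\|_\delta+\big\|\div\big((H-G)f\big)\big\|_\infty .
\]
Gronwall's lemma and $\int_0^t\ee^{\lambda s}ds\le\ee^{\lambda t}/\lambda$ give \eqref{e:L2}.\qed

\section{Proof of Corollaries~\ref{c:1} and~\ref{c:2}}\label{s:cor}

By \eqref{e:mid} and \eqref{e:reg}, the estimates \eqref{e:R3} and \eqref{e:R4} remain true, with a larger $C$, when $f(t)$ and $f^\pm(t)$ on the left are replaced by their cell averages $\hat f(t)$ and $\hat f^\pm(t)$. The measure $\hat f\nu_\e$ is the image of $f\nu$ under rounding to the nearest lattice point, which moves each particle by at most $\e$. The same holds for $\hat f^\pm\nu_\e$. Consequently
\[
\sum_\pm\|\rho_\e^\pm-\rho^\pm\|_{1,\infty}^*\le\sum_\pm\|f_\e^\pm-\hat f^\pm\|_\e+\e\le R_4+\e,
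\]
and adding \eqref{e:R2} for both signs proves Corollary~\ref{c:1}.

For Corollary~\ref{c:2}, let $\Lip\varphi\le1$. The Efron--Stein inequality \cite[Thm.~3.1]{BLM13} bounds the variance of a function of independent variables by half the sum of the mean squared changes caused by resampling one variable. Each such change of $\varphi$ is at most $1$, so $\varphi$ has variance at most $n$ under $\nu_\e$. Since $f_\e-\hat f$ has mean zero, Cauchy--Schwarz gives $\int\varphi\,(f_\e-\hat f)\,d\nu_\e\le\sqrt n\,R_3$. With Theorem~\ref{t:SDE-MF} we conclude that
\[
W_1(\mu_\e,\brho)\le W_1(\mu_\e,\hat f\nu_\e)+W_1(\hat f\nu_\e,\mu)+W_1(\mu,\brho)\le\sqrt n\,R_3+n\e+nP_1(t).
\]
Division by $n$ proves Corollary~\ref{c:2}.\qed

\end{document}
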